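# A VCG Mechanism for Bidders with Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-price pacing equilibria allocate goods to budget-constrained bidders through a convex program, but they are not truthful. We give a truthful, budget-feasible mechanism that obtains 0.52 of the optimal liquid welfare for arbitrary valuations. It is deterministic in pacing markets and truthful in expectation in combinatorial auctions, and its formulas tend to those of VCG as budgets grow. Randomization is necessary in combinatorial auctions: deterministic truthful mechanisms cannot guarantee more than a $(1+o(1))/n$ fraction. These results answer a question of Dobzinski and Paes Leme. We also make the first-price pacing equilibrium itself truthful, losing an optimal factor of $e$ per bidder. When only values per conversion are private, we show that the optimal truthful guarantee is exactly $3/4$, which closes a gap that was open even for one good.

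## 1. Introduction

Conitzer et al. [1] ask how a platform should allocate and price ads when advertisers have budgets. Their first-price pacing equilibrium (FPPE) is essentially unique and is computed by a convex program. Bidders can manipulate it, however, and [1] addresses this only by experiments. Without budgets, VCG is truthful and efficient for all valuations. With budgets, truthfulness and Pareto efficiency can conflict even for identical goods [9]. We ask whether VCG has an approximately efficient analogue of the same generality.

### Model

There are $n$ bidders and a nonempty compact convex set $\mathcal X$ of allocations. Bidder $i$ has a budget $B_i>0$ and a private, continuous, concave valuation $v_i:\mathcal X\to\mathbb R_{\ge0}$. The seller can *ration*: she chooses $x\in\mathcal X$ and $s\in[0,1]^n$, and bidder $i$ receives expected value $s_iv_i(x)$. The model covers the following settings.

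- **Pacing markets [1].** Goods are divisible and $v_i(x)=\sum_jv_{ij}x_{ij}$. Bidder $i$ receives the bundle $s_ix_i$. No randomness is needed.
- **Divisible goods with concave valuations.** Bidder $i$ receives $x_i$ with probability $s_i$, and otherwise nothing.
- **Combinatorial auctions with arbitrary valuations.** Here $\mathcal X$ is the set of lotteries over allocations of $m$ indivisible items. Expected value is linear on $\mathcal X$, whatever the values of bundles are. Bidder $i$ keeps her drawn bundle with probability $s_i$.

The empty bundle has value zero. Utility is value minus payment, or $-\infty$ if the payment exceeds the budget. Payments must lie in $[0,B_i]$ in every realization. A mechanism is *truthful* if reporting the truth maximizes expected utility, whatever the others report. It is *individually rational* if that utility is nonnegative. Budgets are public unless stated otherwise.

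The standard measure of efficiency is *liquid welfare* [2]:
$$\mathrm{LW}=\sum_i\min\{B_i,\,s_iv_i(x)\},\qquad \mathrm{OPT}=\max_{y\in\mathcal X}\sum_i\min\{B_i,\,v_i(y)\}.$$
As in [8], the cap is applied to expected value. When it is applied before taking expectations, we speak of *realized* liquid welfare. The two agree on deterministic outcomes. For indivisible items, $\mathrm{OPT}_{\rm int}\le \mathrm{OPT}$ denotes the optimum over deterministic allocations.

### Best previous results

- **One divisible good.** For linear valuations and public budgets, Dobzinski and Paes Leme [2] obtain $1/2$ of the optimum and show that more than $3/4$ is impossible. Lu and Xiao [3] obtain $(\sqrt5-1)/2\approx0.618$. They also obtain $1/34$ for private budgets and monotone valuations.
- **Several divisible goods.** Lu and Xiao [4] obtain a constant under a large-market assumption.
- **Combinatorial auctions.** Whether a good truthful approximation exists is posed as an open problem in [2]. Fotakis, Lotidis and Podimata [5] give an $O(\log m)$-approximation for fractionally subadditive valuations and state an improvement to $O(\sqrt{\log m})$. Their mechanisms allow private budgets and bound realized liquid welfare. They are *universally truthful*, that is, distributions over deterministic truthful mechanisms.
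- **Non-truthful auctions.** Constant bounds are known for equilibria of simple auction formats; see [8].

To my knowledge, no truthful constant-factor guarantee was known for several heterogeneous goods without a large-market or distributional assumption, even for linear valuations and public budgets.

### New results

**Theorem 1 (VCG with budgets).** In every setting of the model there is a truthful, individually rational mechanism with $\mathrm{LW}\ge0.52\,\mathrm{OPT}$. It remains truthful with private budgets if bidders cannot overstate them, for example because they must show their funds. If they can overstate them, it is truthful after the payments are randomized.

Here is the mechanism. Put $b_i=\frac23B_i$ and choose $x$ to maximize
$$\sum_i b_i\ln\bigl(1+v_i(x)/b_i\bigr).$$
Let $\Delta_i$ be bidder $i$'s VCG externality in this objective, and set
$$s_i=e^{-\Delta_i/b_i},\qquad p_i=b_i(1-s_i).\tag{1}$$
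As budgets grow, the objective tends to social welfare, $s_i\to1$, and $p_i-\Delta_i\to0$.

The guarantee is better than that of FPPE even with non-strategic bidders. With one good, values $(M,1)$ for large $M$, and unit budgets, FPPE has liquid welfare $1$ while $\mathrm{OPT}=2-1/M$.

For arbitrary valuations, the stricter model of [5] admits no nontrivial guarantee.

**Theorem 2 (impossibility).** Consider $n$ bidders with public unit budgets and monotone valuations on a suitable set of $O(n^6)$ items. Every deterministic or universally truthful mechanism has an instance with $\mathrm{OPT}_{\rm int}=n$ on which its expected realized liquid welfare is at most $1+o(1)$.

This holds regardless of running time. It is asymptotically tight, since giving all items to a random bidder obtains a $1/n$ fraction.

The next two results concern pacing directly.

**Theorem 3 (truthful FPPE).** In pacing markets there is a deterministic, truthful, individually rational mechanism in which each bidder receives a fraction $s_i\ge1/e$ of her FPPE bundle. She pays at most $1/e$ of her FPPE payment, with equality if FPPE exhausts her budget. No truthful mechanism that gives bidders scalar multiples of their FPPE bundles guarantees a larger fraction.

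**Theorem 4 (the exact single-parameter bound).** Suppose $v_i=t_iq_i$, where $q_i:\mathcal X\to\mathbb R_{\ge0}$ is public, continuous and concave, and $t_i\ge0$ is private. Then there is a truthful, individually rational mechanism without rationing that has $\mathrm{LW}\ge\frac34\mathrm{OPT}$. This is optimal.

This is the proxy-bidding setting of [1]: $q_i$ counts predicted conversions and $t_i$ is the value per conversion. The optimal allocation rule is FPPE with every budget divided by four.

**Theorem 5 (realized liquid welfare).** There are truthful, individually rational mechanisms whose expected realized liquid welfare is at least

1. $0.19\,\mathrm{OPT}$ for divisible goods with concave valuations;
2. $\mathrm{OPT}_{\rm int}/13$ for indivisible items with additive valuations.

**Ideas from earlier work.** Rationing by an exponentiated externality comes from the Partial Allocation mechanism of Cole, Gkatzelis and Goel [6], which approximates proportional fairness without money. Formula (1) can be read as applying their idea to goods and money together. Lemma 6 extends it to a family of objectives that includes the FPPE program. Randomizing payments to deter overstated budgets is due to Bhattacharya et al. [7]. The sampling argument in Theorem 5 is in the style of Korula and Pál [11].

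## 2. A family of truthful mechanisms

For each bidder fix $b_i>0$ and a continuously differentiable function $g_i:[0,\infty)\to(0,\infty)$ such that
$$g_i\text{ is convex},\qquad \ln g_i\text{ is concave},\qquad 0<g_i'\le1,\qquad ug_i'(u)\le g_i(u).\tag{2}$$
Put $f_i=b_i\ln g_i$. Given the reports, choose any $x\in\mathcal X$ maximizing $\sum_if_i(v_i(x))$. Write $u_i=v_i(x)$ and $\alpha_i=f_i'(u_i)$. For $y\in\mathcal X$ define
$$H_i=\max_{y'\in\mathcal X}\sum_{j\ne i}f_j(v_j(y')),\qquad \Delta_i(y)=H_i-\sum_{j\ne i}f_j(v_j(y))\ge0.$$
The function $\Delta_i(\cdot)$ does not depend on bidder $i$'s report. With $\Delta_i=\Delta_i(x)$, set
$$s_i=g_i'(u_i)\,e^{-\Delta_i/b_i},\qquad p_i=g_i(0)-\bigl(g_i(u_i)-u_ig_i'(u_i)\bigr)e^{-\Delta_i/b_i}.\tag{3}$$

**Lemma 6.** This mechanism is truthful and individually rational, with $s_i\in[0,1]$ and $0\le p_i\le g_i(0)$. Moreover,
$$\sum_i\alpha_i\bigl(v_i(y)-u_i\bigr)\le0\quad\text{for all }y\in\mathcal X,\tag{4}$$
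and
$$\Delta_i\le\alpha_iu_i.\tag{5}$$

*Proof.* Convexity and (2) give $0\le g_i(u)-ug_i'(u)\le g_i(0)$. The bounds on $s_i$ and $p_i$ follow.

Let $v_i$ be bidder $i$'s true valuation. Suppose her report leads to allocation $y$, at which her reported value is $u'$. By convexity of $g_i$, her utility is
$$e^{-\Delta_i(y)/b_i}\bigl[g_i(u')+g_i'(u')(v_i(y)-u')\bigr]-g_i(0)\ \le\ e^{-\Delta_i(y)/b_i}g_i(v_i(y))-g_i(0),$$
with equality if she reports the truth. The right side equals
$$\exp\Bigl(\tfrac1{b_i}\Bigl[f_i(v_i(y))+\sum_{j\ne i}f_j(v_j(y))-H_i\Bigr]\Bigr)-g_i(0).$$
A truthful report makes the mechanism maximize this over $y$. Hence truth is optimal, and her truthful utility is
$$U_i=\max_{y\in\mathcal X}\ e^{-\Delta_i(y)/b_i}g_i(v_i(y))-g_i(0).\tag{6}$$
Choosing $y$ with $\Delta_i(y)=0$ shows that $U_i\ge0$.

For (4), concavity gives $v_i((1-\epsilon)x+\epsilon y)\ge u_i+\epsilon(v_i(y)-u_i)$. Since each $f_i$ is increasing and $x$ is optimal,
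$$\sum_if_i\bigl(u_i+\epsilon(v_i(y)-u_i)\bigr)\le\sum_if_i(u_i).$$
Differentiating at $\epsilon=0$ gives (4).

Finally, let $y$ attain $H_i$. By concavity of the $f_j$ and by (4),
$$\Delta_i\le\sum_{j\ne i}\alpha_j(v_j(y)-u_j)\le\alpha_i(u_i-v_i(y))\le\alpha_iu_i.\qquad\blacksquare$$

Like VCG, the mechanism solves $n+1$ optimization problems, which we assume are solved exactly. In pacing markets they are explicit convex programs of Eisenberg–Gale type. For arbitrary combinatorial valuations we make no claim about running time.

## 3. Proof of Theorem 1

Apply Lemma 6 with $b_i=\frac23B_i$ and $g_i(u)=b_i+u$. Then (2) holds and (3) becomes (1). This proves truthfulness for public budgets, individual rationality and budget feasibility.

### Liquid welfare

Here $\alpha_i=b_i/(b_i+u_i)$. Let $L_i=\min\{B_i,s_iu_i\}$. We claim that
$$L_i+0.72\,\alpha_i(\ell-u_i)\ \ge\ 0.52\,\ell\qquad\text{for all }\ell\in[0,B_i].\tag{7}$$

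Rescale so that $b_i=1$ and $B_i=3/2$, and drop the index. Put
$$w=\alpha u=1-\alpha\in[0,1).$$
By (5), $s\ge e^{-w}$, so
$$su\ \ge\ \varphi(w):=\frac{we^{-w}}{1-w}.$$

Since $e^{-w}\ge1-w$, we have $\varphi(w)\ge w$. The Taylor coefficients of $e^{-w}/(1-w)$ are $\sum_{j\le k}(-1)^j/j!\ge0$, so $\varphi$ is convex on $[0,1)$. Its tangent at $w=1/2$ is $e^{-1/2}(3w-\frac12)$. As $e^{-1/2}>0.6$ and $\varphi\ge0$, it follows that $\varphi(w)\ge1.8w-0.3$. Both of these lower bounds on $\varphi$ are at most $3/2$, so
$$L\ge\max\{w,\ 1.8w-0.3\}.$$

Inequality (7) is affine in $\ell$, so it suffices to check the endpoints. At $\ell=0$ it reads $L\ge0.72w$, which holds. At $\ell=3/2$ its left side is at least
$$1.8w-0.3+0.72\,(1.5-2.5w)=0.78=0.52\cdot\tfrac32.$$
This proves (7).

Let $x^*$ attain OPT, and sum (7) with $\ell_i=\min\{B_i,v_i(x^*)\}$. By (4), $\sum_i\alpha_i(\ell_i-u_i)\le0$. Therefore $\mathrm{LW}\ge0.52\,\mathrm{OPT}$.

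### Private budgets

Suppose bidder $i$ reports any valuation and a budget $B'$, and the mechanism chooses $y$. Put $b'=\frac23B'$ and $D=\Delta_i(y)$, and let $u$ be her true value for $y$. If she can afford the payment, her utility is $h(b')$, where
$$h(\beta)=e^{-D/\beta}(\beta+u)-\beta.$$
By (6), her truthful utility satisfies $U_i\ge\max\{0,h(b_i)\}$.

*Understating.* Put $\theta=D/\beta$. Wherever $h(\beta)\ge0$ we have $e^{-\theta}(\beta+u)/\beta\ge1$, and therefore
$$h'(\beta)=e^{-\theta}+\theta e^{-\theta}\frac{\beta+u}{\beta}-1\ \ge\ e^{-\theta}+\theta-1\ \ge\ 0.$$
Thus once $h$ is positive it never decreases. If $b'\le b_i$, then either $h(b')\le0$ or $h(b')\le h(b_i)$. In both cases the deviation does not help.

*Overstating.* Following [7], charge each bidder her whole reported budget $B'$ with probability $p_i/B'$, and nothing otherwise. Expected payments are unchanged. If $B'>B_i$ and $p_i>0$, her expected utility is $-\infty$. If $p_i=0$, then $D=0$ and her utility is $u=h(b_i)\le U_i$. $\blacksquare$

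## 4. Truthful first-price pacing

Define
$$F_b(u)=\begin{cases}u,&u\le b,\\ b+b\ln(u/b),&u\ge b.\end{cases}$$

We use the following result of [1, Section 5]. The FPPE allocations are exactly the optimal $x$ in
$$\max_{x\in\mathcal X,\ \delta\ge0}\ \sum_i\bigl[B_i\ln(v_i(x)+\delta_i)-\delta_i\bigr],$$
and the pacing multipliers are $B_i/(v_i(x)+\delta_i)$.

Eliminating $\delta$ shows that FPPE allocations are the maximizers of $\sum_iF_{B_i}(v_i(x))$. Bidder $i$'s multiplier is $F'_{B_i}(u_i)=\min\{1,B_i/u_i\}$, and she pays $\min\{u_i,B_i\}$.

### Proof of Theorem 3

Apply Lemma 6 with $b_i=B_i$ and
$$g_i(u)=\begin{cases}B_i\,e^{u/B_i-1},&u\le B_i,\\ u,&u\ge B_i.\end{cases}$$
Conditions (2) hold, and $f_i$ differs from $F_{B_i}$ by a constant. So $x$ is an FPPE allocation, and (5) gives $\Delta_i\le\min\{u_i,B_i\}$.

If $u_i\ge B_i$, then $s_i=e^{-\Delta_i/B_i}\ge1/e$ and $p_i=B_i/e$. If $u_i<B_i$, then
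$$s_i=\frac{e^{(u_i-\Delta_i)/B_i}}{e}\ge\frac1e,\qquad p_i=\frac{B_i-e^{(u_i-\Delta_i)/B_i}(B_i-u_i)}{e}\le\frac{u_i}{e}.$$

*Optimality.* Suppose a truthful mechanism guarantees a fraction $c$. Take two goods and $M>1$. Bidder 1 has budget $1$ and values $(t,2M)$, where $0<t\le M$. Bidder 2 has budget $2$ and values $(0,2)$.

The FPPE multipliers are $(1/M,1)$. Bidder 1 gets all of good 1 and $(1-t/M)/2$ of good 2, for a total value of $M$.

Let $s(t)$ and $U(t)$ be her fraction and utility in the mechanism. Her FPPE bundle contains all of good 1, so $s(t)\le1$. Hence
$$cM-1\le U(t)\le Ms(t)\le M.$$
For $t'>t$, truthfulness gives
$$U(t')\ge U(t)+s(t)(t'-t)\ge U(t)\Bigl(1+\frac{t'-t}{M}\Bigr).$$
Iterating over finer and finer partitions of $[t,M]$ gives $M\ge e^{1-t/M}(cM-1)$. Letting $t\to0$ and then $M\to\infty$ gives $c\le1/e$. $\blacksquare$

### Proof of Theorem 4

Put $b_i=B_i/4$ and choose $x$ to maximize $\sum_iF_{b_i}(t_iq_i(x))$. Set $\alpha_i=F'_{b_i}(u_i)$. Condition (4) holds as in Lemma 6. By concavity it is also sufficient for optimality.

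Fix bidder $i$ and the others' reports. Write $b=b_i$, and let $q(t)$ be the value of $q_i(x)$ when she reports $t$. We first show:
$$\text{if }tq(t)>b,\text{ then }q(\tau)=q(t)\text{ for every }\tau>b/q(t).\tag{8}$$
At the allocation chosen for $t$, the coefficient of $q_i(y)-q(t)$ in (4) is $b/q(t)$. This coefficient is unchanged when $t$ is replaced by $\tau$, so the same allocation is optimal at $\tau$. If another optimum had a different value of $q_i$, their midpoint would be strictly better, because $F_b$ is strictly concave near $\tau q(t)$. This proves (8).

*Monotonicity.* Suppose $t<t'$ but $q=q(t)>q'=q(t')$. By (8), $tq\le b$, and so $tq'<b$. Adding the two optimality inequalities gives
$$F_b(t'q)-F_b(t'q')-F_b(tq)+F_b(tq')\le0.$$
But the left side equals
$$\int_t^{t'}\bigl[\min\{q,b/\tau\}-\min\{q',b/\tau\}\bigr]\,d\tau>0.$$
Hence $q(\cdot)$ is nondecreasing. By Myerson's lemma [10], the payment
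$$p(t)=tq(t)-\int_0^tq(\tau)\,d\tau\ \ge 0$$
makes the mechanism truthful and individually rational.

*Budget feasibility.* If $tq(t)\le b$, then $p(t)\le b$. Otherwise (8) gives
$$p(t)\le tq(t)-\bigl(t-b/q(t)\bigr)q(t)=b.$$

*Liquid welfare.* We claim that
$$\min\{B_i,u_i\}+\alpha_i(\ell-u_i)\ge\tfrac34\ell\qquad\text{for all }\ell\in[0,B_i].$$
If $u_i\le b_i$, the left side equals $\ell$. Otherwise $\alpha_iu_i=B_i/4$, and we check the endpoints. The case $\ell=0$ is clear. The case $\ell=B_i$ reads $\min\{B_i,u_i\}+B_i^2/(4u_i)\ge B_i$, which follows from the AM–GM inequality. Summing and using (4) as in Section 3 gives $\mathrm{LW}\ge\frac34\mathrm{OPT}$.

*Optimality* was shown in [2]; we recall the argument. Take one good and two bidders with unit budgets. At values $(M,M)$ one bidder gets at most half the good. By monotonicity she still does when her value drops to $1$. Then $\mathrm{LW}\le3/2$, while $\mathrm{OPT}=2-1/M$. $\blacksquare$

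## 5. Proof of Theorem 2

We build an auction in which two bidders can both be served only if they choose the same outcome. Their budgets are too small for payments to affect their choices, so each takes her favorite outcome from a menu. The following lemma says that two large menus cannot be coordinated reliably.

Let $Z$ be a finite set and let $\mu$ be the uniform measure on $[0,1]^Z$. All sets and maps below are measurable, and ties, which have probability zero, are ignored.

**Lemma 7.** Let $Q$ be a sufficiently large integer, $K=Q^{13}$, and $N=|Z|\le e^Q$. Let $E,F\subseteq[0,1]^Z$ each have measure at least $1/Q$. Assign sets $A(X)\subseteq Z$ to $X\in E$ and $C(Y)\subseteq Z$ to $Y\in F$, where
$$a\le|A(X)|<2a,\qquad c\le|C(Y)|<2c,\qquad a,c\ge K.$$
Say that $(X,Y)\in E\times F$ *disagrees* if $\arg\min_{C(Y)}X\ne\arg\min_{A(X)}Y$. Then the disagreeing pairs have $\mu\times\mu$ measure greater than $2e^{-K}$.

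*Proof.* Suppose not. Draw $X$ and $Y$ independently and uniformly from $E$ and $F$. Each has density at most $Q$ with respect to $\mu$. Put
$$z=\arg\min_{C(Y)}X,\qquad w=\arg\min_{A(X)}Y.$$
Below, $o(1)$ refers to $Q\to\infty$ and is uniform in all other parameters.

**Step 1: typical values.** With probability $1-o(1)$,
$$z=w,\qquad X(z)\le\frac Qc,\qquad \frac1{Q^2a}\le Y(w)\le\frac Qa.\tag{9}$$
The equality fails with probability at most $2Q^2e^{-K}$. Conditioning on the other vector, each upper bound fails with probability at most $Qe^{-Q}$. The lower bound fails with probability at most $Q\cdot2a/(Q^2a)=2/Q$.

**Step 2: $A(X)$ contains many small coordinates of $X$.** Define
$$A^\circ(X)=\{\zeta\in A(X):X(\zeta)\le Q/c\},\qquad E'=\{X\in E:|A^\circ(X)|\ge a/(2Q)\}.$$
Under $\mu$, the minimizer of $Y$ on $A(X)$ is uniform in $A(X)$. So for fixed $X\in E\setminus E'$, the probability that $w\in A^\circ(X)$ is at most $1/2$. By (9), this event has overall probability $1-o(1)$. Hence $X\in E'$ with probability $1-o(1)$, and in particular $\mu(E')\ge1/(2Q)$.

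**Step 3: the coordinate $z$ can be made much smaller within $E'$.** Let $\tau=1/(Q^7c)$ and $I_\zeta=\{X':X'(\zeta)\le\tau\}$. Call $\zeta$ *good* if $\mu(E'\mid I_\zeta)\ge\mu(E')/2$, and *bad* otherwise.

The functions $(\mathbf 1_{I_\zeta}-\tau)/\sqrt{\tau(1-\tau)}$ are orthonormal in $L^2(\mu)$. For bad $\zeta$, the squared inner product of this function with $\mathbf 1_{E'}$ is at least $\tau\mu(E')^2/4$. By Bessel's inequality, the number of bad elements is at most
$$\frac4{\tau\mu(E')}\le8Q^8c.$$
The probability that some bad $\zeta$ has both $X(\zeta)\le Q/c$ and $Y(\zeta)\le Q/a$ is therefore at most
$$8Q^8c\cdot\frac{Q^2}{c}\cdot\frac{Q^2}{a}\le\frac8Q.$$
By (9), $z$ is good with probability $1-o(1)$.

**Step 4: many different menus.** Let $h=4Q^5$. For each good $\zeta$, draw $X_1^\zeta,\dots,X_h^\zeta$ uniformly from $E'\cap I_\zeta$, independently of each other and of $(X,Y)$. Each has density at most $4Q$ with respect to $\mu(\cdot\mid I_\zeta)$. Put
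$$W_\zeta=\bigcup_{t\le h}A^\circ(X_t^\zeta).$$

The sizes of these $h$ sets sum to at least $2Q^4a$. A fixed $\zeta'\ne\zeta$ lies in a given one of them with probability at most $4Q^2/c$. So any two of them have expected intersection size at most
$$1+\frac{8Q^2a}{c}\le\frac{9Q^2a}{K}.$$
The size of a union is at least the sum of the sizes minus the sum of the pairwise intersection sizes. Markov's inequality now gives
$$\Pr\bigl[|W_\zeta|<Q^4a\bigr]\le\frac{9h^2Q^2}{KQ^4}=o(1).$$
The new samples are independent of $z$. So with probability $1-o(1)$, $z$ is good and $|W_z|\ge Q^4a$.

**Step 5: $z$ minimizes $Y$ on all these menus.** Fix $(X,Y)$ with $z$ good. We have $z\in C(Y)$ and $X_t^z(z)\le\tau$. So the probability that $z\ne\arg\min_{C(Y)}X_t^z$ for some $t$ is at most
$$h\cdot4Q\cdot2c\tau=32/Q.$$

Unconditionally, each pair $(X_t^\zeta,Y)$ has density at most $4Q^2/\tau$ with respect to $\mu\times\mu$. The probability that any of these pairs disagrees is at most
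$$Nh\cdot\frac{4Q^2}{\tau}\cdot2e^{-K}=o(1),$$
since $c\le N\le e^Q$. Hence, with probability $1-o(1)$, $z$ minimizes $Y$ on every set $A(X_t^z)$.

Combining this with (9) and Step 4, with probability $1-o(1)$ there is a good $\zeta$ such that
$$|W_\zeta|\ge Q^4a\qquad\text{and}\qquad \min_{W_\zeta}Y\ge\frac1{Q^2a}.$$
But the sets $W_\zeta$ are independent of $Y$. By a union bound this event has probability at most $NQe^{-Q^2}=o(1)$, a contradiction. $\blacksquare$

### The instances

Let $k=n^4+n$ and $Z=\{0,1\}^k$. Create an item $(i,j,r,\sigma)$ for each pair of bidders $i<j$, position $r\le k$ and bit $\sigma$. This gives $O(n^6)$ items. For $z\in Z$ define
$$T_i(z)=\{(i,j,r,z_r):j>i,\ r\le k\}\ \cup\ \{(j,i,r,1-z_r):j<i,\ r\le k\}.$$
For $i\ne j$, the bundles $T_i(z)$ and $T_j(z')$ are disjoint exactly when $z=z'$.

Independently for each bidder, draw $X_i\sim\mu$ and a uniform $\ell_i\in\{1,\dots,n^3\}$. Put $\delta_i=2^{-\ell_i}$. Call $z$ *acceptable* to $i$ if $X_i(z)\le\delta_i$, and let $\rho_i(z)=|\{z':X_i(z')\ge X_i(z)\}|$. Define the monotone valuation
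$$v_i(S)=\max\{2\rho_i(z):z\text{ is acceptable to }i,\ T_i(z)\subseteq S\},$$
where the empty maximum is $0$.

Say that a bidder is *served* if she receives positive value. Budgets are $1$, so realized liquid welfare is the number of served bidders.

Given the thresholds $\delta_i$, each $z$ is independently acceptable to everyone with probability at least $2^{-n^4}$. Hence $\mathrm{OPT}_{\rm int}=n$ with probability at least $1-\exp(-2^n)$.

### Few bidders are served

Fix a deterministic truthful mechanism. Let the *menu* $M_i$ be the set of $z$ such that some report gives bidder $i$ a superset of $T_i(z)$. It depends only on the other bidders' types.

Distinct values differ by at least $2$, and payments lie in $[0,1]$. Truthfulness therefore implies that $i$ is served exactly when $M_i$ contains an acceptable outcome. In that case her bundle contains $T_i(\arg\min_{M_i}X_i)$. In particular, any two served bidders have the same minimizer.

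Take $Q=n^{11}$ and $K=Q^{13}$. Conditioning on $M_i$ and averaging over $\ell_i$ gives
$$\Pr\bigl[i\text{ is served and }\delta_i|M_i|<K\bigr]\le\frac1{n^3}\sum_{\ell:\ 2^{-\ell}|M_i|<K}\min\{1,2^{-\ell}|M_i|\}\le\frac{\log_2K+3}{n^3}.\tag{10}$$

Fix $i\ne j$, and condition on $\delta_i$, $\delta_j$ and the types of all other bidders. Then $M_j$ is a function of $X_i$, and $M_i$ is a function of $X_j$. The event that both $\delta_i|M_i|\ge K$ and $\delta_j|M_j|\ge K$ is a union of at most $(k+1)^2$ rectangles $E_a\times F_c$. Here $a$ and $c$ range over powers of two, and
$$E_a=\{X_i:\delta_j|M_j|\ge K,\ a\le|M_j|<2a\},$$
$$F_c=\{X_j:\delta_i|M_i|\ge K,\ c\le|M_i|<2c\}.$$

A nonempty rectangle has $a,c\ge K$, because $\delta_i,\delta_j\le1/2$. Since $(1-\delta)^{|M|}\le e^{-\delta|M|}$, the part of the rectangle where $i$ or $j$ is unserved has measure at most $2e^{-K}$. On the rest of it, the two minimizers agree. By Lemma 7, one side of the rectangle has measure less than $1/Q$.

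Together with (10), this gives
$$\Pr[i\text{ and }j\text{ are both served}]\le\frac{2(\log_2K+3)}{n^3}+\frac{(k+1)^2}{Q}=O\Bigl(\frac{\log n}{n^3}\Bigr).$$
The number $S$ of served bidders satisfies $S\le1+\binom S2$, so
$$\mathbb E S\le1+O(\log n/n).$$

The same bound holds for any distribution over deterministic truthful mechanisms. Conditioning on $\mathrm{OPT}_{\rm int}=n$ increases it by a factor of at most $1+o(1)$. So some instance has the required property. $\blacksquare$

## 6. Proof of Theorem 5

**Part 1.** Use the mechanism of Theorem 1. By (5), $\Delta_i\le b_i$, so $s_i\ge1/e$. The expected realized liquid welfare is
$$\sum_is_i\min\{B_i,u_i\}\ \ge\ \mathrm{LW}/e\ \ge\ 0.19\,\mathrm{OPT}.$$

**Part 2.** Order the bidders so that $B_1\ge\dots\ge B_n$, and *sample* each independently with probability $1/2$. Let $R_1$ be the set of all items, and process the bidders in order.

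Call $i$ *eager* if some $j\in R_i$ has $v_{ij}\ge B_i$. If $i$ is sampled and eager, she reserves her most valuable item in $R_i$, which is removed to form $R_{i+1}$. Otherwise $R_{i+1}=R_i$. Then run one of two branches, each with probability $1/2$.

- **Branch I.** Each bidder who reserved an item buys it at price $B_i$. Nobody else receives or pays anything.
- **Branch II.** Run Theorem 1 on the unsampled bidders, over fractional allocations with $x_{ij}=0$ for $j\notin R_i$. Assign the items independently, giving item $j$ to bidder $i$ with probability $s_ix_{ij}$.

In Branch I, a sampled bidder may buy one item at a fixed price from a set that she cannot influence. In Branch II, the feasible set does not depend on any participant's report, and rounding preserves expected values. So the mechanism is truthful, individually rational and budget feasible.

Let $G$ and $G'$ be the total budgets of the sampled and the unsampled eager bidders, respectively. Whether a bidder is eager is independent of her own coin, so $\mathbb EG=\mathbb EG'$. Branch I has liquid welfare $G$.

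For Branch II, fix an optimal integral allocation. Let $V$ be the liquid welfare it gives the unsampled bidders, so that $\mathbb EV=\mathrm{OPT}_{\rm int}/2$. Each reserved item is lost to at most one owner in this allocation. That owner comes after the reserver, so her budget is no larger. The optimum in Branch II is therefore at least $V-G$. By Theorem 1,
$$\sum_{i\text{ unsampled, not eager}}\min\{B_i,s_iu_i\}\ \ge\ 0.52\,(V-G)-G'.$$

For a bidder in this sum, her realized value divided by $B_i$ is a sum of independent variables $\xi_j\in[0,1]$, with total mean $\nu=s_iu_i/B_i$. Hence
$$\mathbb E\min\Bigl\{1,\sum_j\xi_j\Bigr\}\ge1-\prod_j(1-\mathbb E\xi_j)\ge1-e^{-\nu}\ge(1-1/e)\min\{1,\nu\}.$$
The expected realized liquid welfare is thus at least
$$\tfrac12\mathbb EG+\tfrac12(1-1/e)\bigl(0.26\,\mathrm{OPT}_{\rm int}-1.52\,\mathbb EG\bigr).$$
Since $1.52(1-1/e)<1$ and $0.13(1-1/e)>1/13$, this is at least $\mathrm{OPT}_{\rm int}/13$. $\blacksquare$

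## 7. What remains open

The best truthful guarantee for arbitrary valuations lies between $0.52$ and $3/4$, and we do not determine it. Theorem 2 rules out universal truthfulness together with realized liquid welfare. It leaves open whether truthfulness in expectation permits a constant fraction of realized liquid welfare for arbitrary valuations, as it does in the settings of Theorem 5.
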